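\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\se}{\operatorname{se}}
\newcommand{\wheel}{\operatorname{wheel}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\let\le\leqslant
\let\ge\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt}
\setlist[itemize]{noitemsep,topsep=2pt}

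\begin{document}
\title{Forcing the largest wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodor and Trotter proved that every poset $P$ with a planar cover graph and a
unique minimal element satisfies $\dim(P)\le 2\wheel(P)+2$, strengthening the
bound $2\se(P)+2$ of Blake, Micek, and Trotter. We remove the factor~$2$. We
show that $\dim(P)\le\wheel(P)+2$ whenever $P$ contains a wheel, and that
$\dim(P)\le5$ otherwise. The first bound is attained for every value
$\wheel(P)\ge3$. We also confirm the conjecture of Hodor and Trotter that
$\se(P)=\wheel(P)$ in this class. As a consequence, a poset with $m$ minimal
elements and a planar cover graph of treewidth $t$ has dimension at most
$m(t+3)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We take for granted the standard vocabulary of finite posets, including cover
graphs, linear extensions, and the dimension of Dushnik and Miller~\cite{DM41}.
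From graph theory, we use planar duality and tree-decompositions. Further
background can be found in~\cite{BMT,PD1,HT}.

This paper has two goals. The first is to determine exactly how far the
dimension of a poset with a planar cover graph and a unique minimal element can
exceed the order of its largest wheel. The second is to prove the following
conjecture of Hodor and Trotter~\cite{HT}.

\begin{conjecture}\label{con:HT}
If $P$ has a planar cover graph and a unique minimal element, then
$\se(P)=\wheel(P)$.
\end{conjecture}

Below we define these parameters, recall what is known, and state our theorems.
Section~\ref{sec:background} sets up the planar tools. The proofs occupy
Sections~\ref{sec:upper}--\ref{sec:lower}, and Section~\ref{sec:open} lists what
is left open.

A poset is \emph{cover-planar} if its cover graph is planar, and $P$
\emph{contains} $Q$ if some subposet of $P$ is isomorphic to $Q$. For $n\ge2$,
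the \emph{standard example} $S_n$ consists of minimal elements $a_1,\dots,a_n$
and maximal elements $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\ne j$. It
has dimension $n$. Note that for $n\ge3$, any elements of a poset satisfying
$a_i\le b_j\Leftrightarrow i\ne j$ form a copy of $S_n$. The number $\se(P)$ is
the largest $n$ such that $P$ contains $S_n$, or $1$ if there is no such $n$.

For $p,q\in\ZZ_n$, let $\langle p,q\rangle$ be the cyclic interval
$\{p,p+1,\dots,q\}$. For $n\ge3$, the \emph{wheel} $H_n$ of order $n$ consists of
the cyclic intervals of sizes $1,\dots,n-1$, ordered by reverse inclusion,
together with a least element. These posets go back to Trotter~\cite{Tro78}. They
are cover-planar, and $H_n$ contains $S_n$. As in~\cite{HT}, $\wheel(P)$ is the
largest order of a wheel contained in $P$, and $\wheel(P):=\se(P)$ if $P$
contains no wheel. Thus $\wheel(P)\le\se(P)\le\dim(P)$.

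Kelly~\cite{Kel81} showed that dimension is unbounded even for posets with planar
diagrams. Blake, Hodor, Micek, Seweryn, and Trotter proved that standard examples
are the only reason: $\dim(P)=O(\se(P)^8)$ for cover-planar posets~\cite{PD1},
and $\dim(P)\le96\se(P)+672$ for posets with planar diagrams~\cite{PD2}. For
cover-planar posets with a unique minimal element, the best bounds so far are the
following. The first is due to Blake, Micek, and Trotter, and the other two to
Hodor and Trotter.

\begin{theorem}[\cite{BMT,HT}]\label{thm:known}
Let $P$ be a cover-planar poset with a unique minimal element and cover graph
$G$. Then $\dim(P)$ is at most each of
\[
2\se(P)+2,\qquad 2\wheel(P)+2,\qquad 4\tw(G)+6.
\]
\end{theorem}

Here are our main results.

\begin{theorem}\label{thm:main}
Let $P$ be a cover-planar poset with a unique minimal element. Then
\[
\dim(P)\le\max\{\wheel(P),3\}+2.
\]
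\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $s\ge3$, there is a cover-planar poset $P$ with a unique minimal
element such that $\wheel(P)=s$ and $\dim(P)=s+2$.
\end{theorem}

\begin{theorem}\label{thm:wheel}
Let $P$ be a cover-planar poset with a unique minimal element and cover graph
$G$. If $n\ge3$ and $P$ contains $S_n$, then $P$ contains $H_n$, and
$\tw(G)\ge n-1$. In particular, Conjecture~\ref{con:HT} holds.
\end{theorem}

So for each $s\ge3$, the maximum dimension of a poset in this class with wheel
number $s$ is exactly $s+2$. We do not determine the maximum for posets that
contain no wheel; see Section~\ref{sec:open}. The best result previously
announced in the direction of Theorem~\ref{thm:wheel} is a qualitative one for
all cover-planar posets: a large standard example forces a large Kelly poset
(see~\cite{PD1}).

Hodor and Trotter settled a conjecture of Joret and Micek by proving that
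$\dim(P)\le m(4\tw(G)+6)$ for cover-planar posets with $m$ minimal elements. The
same deduction, which comes from Trotter and Wang~\cite{TW16}, now gives more.

\begin{corollary}\label{cor:tw}
If $P$ is a cover-planar poset with $m$ minimal elements and cover graph $G$,
then $\dim(P)\le m(\tw(G)+3)$.
\end{corollary}

\begin{proof}
Let $m=1$. If $\tw(G)\ge2$, apply Theorems~\ref{thm:main} and~\ref{thm:wheel}.
Otherwise $G$ is a tree, and $\dim(P)\le3$ by a theorem of Trotter and
Moore~\cite{TM77}. For general $m$, take a realizer of the upset of each minimal
element, and extend its linear orders by putting the rest of $P$ at the bottom.
Together these orders realize $P$.
\end{proof}

The wheel $H_n$ has height $n$, and a poset of height at most $2$ with a unique
minimal element has dimension at most $2$. This yields the next statement, where
the bound in~\cite{HT} was $2h+2$.

\begin{corollary}\label{cor:height}
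If $P$ is a cover-planar poset of height $h$ with a unique minimal element, then
$\dim(P)\le h+2$.
\end{corollary}

Sweeping $H_n$ level by level shows that its cover graph has pathwidth at most
$n+1$. Hence Corollary~\ref{cor:height}, and Corollary~\ref{cor:tw} for $m=1$,
are tight up to the additive constant.

Our proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:known}. We
represent pairs of elements by rectangles on a cylinder. An uncrossing argument
bounds the number of rectangles along a closed walk in terms of its winding
number, and this gives a coloring of the pairs by a potential modulo
$\se(P)+2$. Several ingredients have precedents. Our two coordinates are a
cylindrical relative of the leftmost and rightmost paths of~\cite{BMT} and of the
two-dimensional representation of planar lattices~\cite{BFR72}. Coloring by
potentials is classical~\cite{Min62}; for its use with winding numbers,
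see~\cite{BT07,Seb07}. We order rectangles as in the theory of trapezoid
graphs~\cite{FMW97}, and we use the alternating cycles of~\cite{TM77}. Building a
wheel from two crossing families of paths, as we do in Section~\ref{sec:wheel},
is an idea from~\cite{HT}.

\section{Background material}\label{sec:background}

Let $P$ be a cover-planar poset with a unique minimal element $x_0$ and at least
two elements. Draw its cover graph $G$ on the sphere, and direct each edge from
its smaller end, the \emph{tail}, to its larger end, the \emph{head}. Put a new
vertex in each face, and add an edge to it from every corner of that face. We
obtain an acyclic plane digraph $G^+$, possibly with parallel edges. Its only
source is $x_0$, and the new vertices are sinks. Every face of $G^+$ is a
triangle with edges $uv$, $vz$, and $uz$; we call $uz$ its \emph{long} edge.

We write $\le$ for reachability in $G^+$. On $P$, this is the original order. Let
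$D[v]:=\{u:u\le v\}$ and $D(v):=D[v]-\{v\}$. We write $u\sim v$ if $u$ and $v$
have a common upper bound in $G^+$.

A \emph{region} is a nonempty upset of $G^+$ that avoids $x_0$ and induces a
connected subgraph. For example, if $X$ is a nonempty downset, then every
component of $G^+-X$ is a region. The set $V_0$ of all vertices other than $x_0$
is a region, because two successive edges at $x_0$ lie on a common triangle.

The complement of a region $W$ is connected, as it is a downset containing $x_0$.
Direct each dual edge so that it crosses its primal edge from left to right. By
planar duality, the edges entering $W$ are those crossed by a directed cycle of
the dual, and every directed cycle of the dual arises from a region in this way.
We call the resulting cyclic sequence of edges the \emph{ring} of $W$ and denote
it by $\partial W$. Two consecutive edges of a ring lie on a common triangle, and
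one of them is its long edge. In particular, their heads are comparable or equal.

A \emph{branch} of a vertex $v$ is a component of $G^+-D[v]$ that contains an
element above $v$. Only elements of $P$ have branches. The following is
immediate, and we often use it without mention.

\begin{obs}\label{obs:upper}
Let $K$ be a component of $G^+-D[v]$. If $a\sim u$ for some $u\in K$, then
$a\in K$ or $a\le v$.
\end{obs}

In particular, if $K$ is a branch of $v$, then $D[v]$ is the set of vertices
outside $K$ that lie below an element of $K$. So $K$ determines $v$, which we
call the \emph{base} of $K$. The next lemma describes how a ring changes when it
is pushed over a vertex.

\begin{lemma}\label{lem:sectors}
Let $v\ne x_0$. For each branch $K$ of $v$, there are edges $g_K,g'_K$ entering
$v$ and edges $\ell_K,\ell'_K$ with heads above $v$ such that the following hold
for every region $W$ in which $v$ is minimal.
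\begin{enumerate}
\item\label{sec:i} The components of $W-v$ are the sets $W\cap K$, where $K$ is a
branch of $v$.
\item\label{sec:ii} The edges of $\partial W$ with heads in $K$ form a segment
from $\ell_K$ to $\ell'_K$. It is immediately preceded by $g_K$ and followed by
$g'_K$.
\item\label{sec:iii} The ring $\partial(W\cap K)$ consists of this segment
followed by the edges from $v$ to $K$, in their left-to-right order at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the dual cycle of $\partial W$ as a simple closed curve with $W$ inside. All
edges entering $v$ cross this curve. They cut the inside into sectors, one for
each angle at $v$ between two successive entering edges. (If only one edge enters
$v$, there is one sector.) Every component of $W-v$ lies in one sector and
contains the head of an edge leaving $v$. Two successive edges leaving $v$ into
the same sector lie on a common triangle, so their heads are adjacent. Hence a
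sector contains exactly one component of $W-v$ if some edge leaves $v$ into it,
and contains no vertex otherwise.

Let $W_v$ be the component of $G^+-D(v)$ containing $v$. The components of
$W_v-v$ are the branches of $v$. So branches correspond to the angles that
contain a leaving edge. Since $W\subseteq W_v$, item~\ref{sec:i} follows.

Let $g_K$ and $g'_K$ be the edges bounding the angle of $K$, where the angle is on
the right of $g_K$ and on the left of $g'_K$. The triangle on the right of $g_K$
contains an edge leaving $v$. So after $g_K$, the ring continues with the long
edge of this triangle, which we take as $\ell_K$. Symmetrically, $\ell'_K$ is the
long edge of the triangle on the left of $g'_K$. This gives~\ref{sec:ii}. From
the second triangle, we can return to the first by crossing the edges from $v$ to
$K$ from left to right. This gives~\ref{sec:iii}.
\end{proof}

\begin{corollary}\label{cor:separation}\leavevmode
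\begin{enumerate}
\item\label{sep:i} If $X$ is a nonempty downset and $u,u'$ lie in different
components of $G^+-X$, then they lie in different branches of some $v\in X$.
\item\label{sep:ii} For every vertex $t$, each component of $G^+-D[t]$ is a
branch of some $v\le t$.
\end{enumerate}
\end{corollary}

\begin{proof}
For~\ref{sep:i}, delete the vertices of $X$ in the order of a linear extension,
and apply Lemma~\ref{lem:sectors}\ref{sec:i} at the step that separates $u$ from
$u'$. For~\ref{sep:ii}, let $K$ be a component that is not a branch of $t$. Then
$t\ne x_0$, and $K$ is a component of $G^+-D(t)$ not containing $t$.
By~\ref{sep:i}, some $v<t$ has a branch $K'\supseteq K$ with $t\notin K'$. As
$K'$ is a connected upset, it avoids $D[t]$ and equals $K$.
\end{proof}

Next, we introduce coordinates. For points $z=(z^1,z^2)$ and $w=(w^1,w^2)$ of
$\RR^2$, define
\[
z\ll w\iff z^1<w^1\text{ and }z^2<w^2,\qquad
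z\prec w\iff w^1<z^1\text{ and }z^2<w^2 .
\]
For sets, $Z\ll Z'$ means that $z\ll z'$ for all $z\in Z$ and $z'\in Z'$. Let
$\tau:=(1,1)$. To \emph{place} an edge is to assign to it a set $z+\ZZ\tau$. The
points of this set, labeled with the edge, are the \emph{lifts} of the edge. For
placed edges, we write $e\prec f$ if $z\prec w$ for some lifts $z$ of $e$ and $w$
of $f$. This relation is transitive.

\begin{lemma}\label{lem:place}
The edges of $G^+$ can be placed so that:
\begin{enumerate}
\item\label{pl:i} the edges $e_1,\dots,e_n$ of every ring have lifts with
$z_1\ll\dots\ll z_n\ll z_1+\tau$;
\item\label{pl:ii} $e\prec f$ whenever the head of $e$ is the tail of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the vertices in the order of a linear extension and place the edges
leaving each of them. We maintain~\ref{pl:i} for all rings whose edges have been
placed. The edges leaving $x_0$ form the ring $\partial V_0$, and we place them in
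order on the diagonal.

Let $v\ne x_0$, and let $K$ be a branch of $v$. The ring $\partial W_v$ from the
previous lemma has already been placed. Fix a lift $g$ of $g_K$, and let $g'$ be
the first lift of $g'_K$ with $g\ll g'$. Place the edges from $v$ to $K$, in
left-to-right order, at points $f_1\ll\dots\ll f_r$ satisfying
\[
g'^{\,1}-\varepsilon<f_i^1<g'^{\,1},\qquad g^2+1<f_i^2<g^2+1+\varepsilon .
\]
Here $\varepsilon\in(0,1)$ is smaller than every positive difference between
coordinates of lifts placed so far. Every edge entering $v$ has a lift $z$ with
$z^1\ge g'^{\,1}$ and $z^2\le g^2+1$. So~\ref{pl:ii} holds at $v$.

Now let $\partial W'$ be a ring whose latest tail is $v$, and let $X$ be the
downset generated by its tails. Let $W$ be the component of $G^+-(X-v)$
containing $v$. Then $v$ is minimal in $W$, the ring $\partial W$ has been placed
earlier, and $W'$ is a component of $W-v$. Say $W'=W\cap K$. By
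Lemma~\ref{lem:sectors}\ref{sec:ii}, the edges of $\partial W$ with heads in $K$
have lifts $g\ll z_1\ll\dots\ll z_p\ll g'$. Since $g'$ is at most $g+\tau$ in
both coordinates, the choice of $\varepsilon$ gives $z_p\ll f_1$ and
$f_r\ll z_1+\tau$. By Lemma~\ref{lem:sectors}\ref{sec:iii}, this is~\ref{pl:i}
for $\partial W'$.
\end{proof}

Fix such a placement. For every $a\ne x_0$, fix an edge $e_a$ entering $a$.

\begin{corollary}\label{cor:order}
Let $e=bu$ be an edge, let $K$ be the branch of $b$ containing $u$, and let
$a\ne x_0$. If $a\le b$, then $e_a\prec e$. If $a\in K$, then $e_a\not\prec e$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:place}\ref{pl:ii}. If $a\in K$,
then a directed path from $x_0$ ending with $e_a$ enters $K$ through an edge $f$,
and $f=e_a$ or $f\prec e_a$. Both $f$ and $e$ lie on $\partial K$, so
$f\not\prec e$ by Lemma~\ref{lem:place}\ref{pl:i}.
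\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:upper}

We keep the notation of Section~\ref{sec:background}, and we set
\[
s:=\max\{\se(P),3\},\qquad k:=s+2\ge5 .
\]
We will construct a realizer of $P$ of size $k$. This suffices by
Theorem~\ref{thm:wheel}, which is proved independently in
Section~\ref{sec:wheel}. We first reverse the pairs that have a common upper
bound in $G^+$. We then rearrange the resulting linear extensions so that they
reverse all other pairs as well.

A \emph{marker} is a pair $(a,e)$, where $e=bu$ is an edge, $a,b\in P$,
$a\not\le b$, and $a\sim u$. A \emph{lift} $p$ of this marker consists of a lift
$\beta$ of $e$ and the unique lift $\alpha$ of $e_a$ with
$\beta^1-1<\alpha^1\le\beta^1$. By Observation~\ref{obs:upper} and
Corollary~\ref{cor:order}, we have $\alpha+\tau\not\prec\beta$, and so
$\beta^2\le\alpha^2+1$. The \emph{rectangle} of $p$ is
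\[
R:=[\alpha^1,\beta^1]\times[\beta^2,\alpha^2+1].
\]
It contains $\beta$. For two lifted markers,
\begin{equation}\label{eq:ll}
R\ll R'\iff \beta^1<\alpha'^{\,1}\ \text{ and }\ \alpha^2+1<\beta'^{\,2}.
\end{equation}

A \emph{walk} is a sequence of lifts of edges in which every two consecutive
terms $z,z'$ are lifts of consecutive edges of some ring and satisfy
$z\ll z'\ll z+\tau$. We write $z\leadsto z'$ if there is a walk from $z$ to $z'$.
If $z\ll z'$ are lifts of edges on a common ring, then $z\leadsto z'$. Every edge
lies on a ring. As in the proof of Lemma~\ref{lem:place}, every ring other than
$\partial V_0$ shares an edge with a ring whose latest tail is earlier. Hence from
any lift we can walk to some lift of any given edge.

A \emph{marked walk} is a walk together with lifted markers $p_1,\dots,p_m$,
called its \emph{marks}, such that $\beta_1,\dots,\beta_m$ are terms of the walk
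and $R_1\ll\dots\ll R_m$. It is \emph{closed with winding number $j\ge1$} if it
runs from some $z$ to $z+j\tau$ and, when $m\ge1$, also $R_m\ll R_1+j\tau$. We
regard closed walks as periodic sequences.

\begin{claim}\label{cl:uncross}
A closed marked walk with winding number $j$ has at most $kj-2$ marks.
\end{claim}

\begin{proof}
We use induction on the length of the walk. Suppose first that no edge is
repeated within a period. Each passage through a triangle uses its long edge, so
no face is repeated either. Thus the walk follows a ring $\partial W$, and $j=1$.
Let the marks come from markers $(a_i,e_i)$ with $e_i=b_iu_i$. For $i<l$ we have
$R_i\ll R_l\ll R_i+\tau$. By~\eqref{eq:ll}, this gives $\alpha_i+\tau\prec\beta_l$
and $\alpha_l\prec\beta_i$. So $e_{a_i}\prec e_l$ for all $i\ne l$. The region $W$
avoids $D[b_l]$, so it lies in the branch of $b_l$ containing $u_l$. Since
$a_i\sim u_i\in W$, the element $a_i$ is in this branch or below $b_l$. By
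Corollary~\ref{cor:order}, it is below $b_l$. Therefore $a_i\le b_l$ exactly when
$i\ne l$, and $m\le s=k-2$.

Now suppose that an edge is repeated. Cut the walk at two occurrences of this
edge. We obtain two shorter closed walks, with winding numbers $j_1+j_2=j$, and
each mark goes to one of them. By~\eqref{eq:ll}, a closed walk with marks is a
closed marked walk exactly when each mark satisfies two conditions:
\begin{itemize}
\item its $\alpha^1$ exceeds $\beta^1$ of the preceding mark;
\item its $\alpha^2+1$ is less than $\beta^2$ of the following mark.
\end{itemize}
The points of a walk increase, so deleting other marks never destroys these
conditions. It suffices to show that at most two marks violate them after the
cut.

Only the first mark of each part can violate the first condition. If one part has
no marks, this is just one mark. Otherwise, translate the two occurrences of the
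repeated edge to the same point. The two first marks then exchange their
predecessors. The one with the larger $\alpha^1$ satisfies the condition with
either predecessor. So at most one mark violates the first condition.
Symmetrically, at most one violates the second. After deleting these marks,
induction gives $m\le(kj_1-2)+(kj_2-2)+2=kj-2$.
\end{proof}

\begin{claim}\label{cl:potential}
There are integer-valued functions $F$ on the lifts of edges and $\varphi$ on the
lifts of markers, each of which increases by $k$ under translation by $\tau$,
such that:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} if $z\leadsto z'$, then $F(z)\le F(z')$;
\item\label{F2} $\varphi(p)\in\{F(\beta),F(\beta)+1\}$;
\item\label{F3} if $\beta\leadsto\beta'$ and $R\ll R'$, then
$\varphi(p)<\varphi(p')$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix a lift $z_0$ of an edge. Consider the marked walks that start at some
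$z_0+n\tau$ and satisfy $z_0+n\tau\ll R$ for all their rectangles $R$. The
\emph{value} of such a walk is $kn$ plus the number of its marks. Let $F(z)$ be
the maximum value of such a walk that ends at $z$ and satisfies $R\ll z$ for all
its rectangles. For a lifted marker $p$, let $F(p)$ be the maximum value of such
a walk that ends at $\beta$ and has $p$ as its last mark.

In both cases such walks exist. Also, for a fixed large $n'$, each of them
extends without new marks to a closed marked walk ending at $z_0+n'\tau$. So its
value is at most $kn'$ by Claim~\ref{cl:uncross}, and the maxima exist. Clearly
\ref{F1} holds.

Let $\varphi(p):=\max\{F(p),F(\beta)\}$. Deleting the last mark shows that
$F(p)\le F(\beta)+1$, which gives~\ref{F2}. In the situation of~\ref{F3}, optimal
walks for $F(p)$ and for $F(\beta)$ can both be extended to $\beta'$ and given
the additional mark $p'$. So $\varphi(p')\ge F(p')\ge\varphi(p)+1$.
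\end{proof}

A \emph{colored pair} is a pair $(a,b)$ of elements of $P$ with $a\not\le b$ and
$a\sim b$. For each colored pair, fix a marker $(a,e)$ with $e$ leaving $b$; one
can take the first edge of a directed path from $b$ to a common upper bound. The
\emph{color} of $(a,b)$ is the value of $\varphi$ on the lifts of this marker,
taken modulo $k$.

\begin{claim}\label{cl:reversible}
For every color $c$, there is a linear extension $L_c$ of $G^+$ in which $b$
precedes $a$ for all colored pairs $(a,b)$ of color $c$.
\end{claim}

\begin{proof}
Otherwise, there is a cyclic sequence $(a_1,b_1),\dots,(a_n,b_n)$ of pairs of
color $c$ with $a_i\le b_{i+1}$ for all $i$. Take a shortest one. Then $n\ge2$,
and $a_i\le b_l$ only for $l=i+1$. Let $e_i=b_iu_i$ be the edge fixed for
$(a_i,b_i)$, and let $X:=\bigcup_iD[b_i]$. The elements $b_i$ form an antichain,
so no $u_i$ is in $X$.

We show that all $u_i$ lie in one component of $G^+-X$. If not, then by
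Corollary~\ref{cor:separation}\ref{sep:i}, some $v\in X$ has two of them in
different branches. The cyclic sequence $u_1,\dots,u_n$ then changes its component
of $G^+-D[v]$ at least twice. Since $a_i\sim u_i$ and $a_i<u_{i+1}$, a change
between $u_i$ and $u_{i+1}$ implies $a_i\le v$. So two of the $a_i$ lie below $v$,
and thus below the same $b_l$. This is a contradiction.

Hence $e_1,\dots,e_n$ lie on a common ring. Choose lifts $p_1,\dots,p_n$ of the
markers on which $\varphi$ takes the same value. By~\ref{F3}, there are no $i,l$
with $R_l\ll R_i$.

Define a digraph on $\{1,\dots,n\}$ with an arc $i\to l$ of the first type if
$\beta_l^1<\alpha_i^1$, and of the second type if $\alpha_i^2+1<\beta_l^2$. It has
no loops. By Corollary~\ref{cor:order}, we have $\alpha_i+r\tau\prec\beta_{i+1}$
for some integer $r$. This gives an arc $i\to i+1$, of the first type if $r\le0$
and of the second type if $r\ge1$. So the digraph has a directed cycle. If
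$i\to l$ and $i'\to l'$ are arcs of the same type, then $i\to l'$ or $i'\to l$ is
an arc too. Therefore a shortest directed cycle has at most one arc of each type.
It consists of an arc $i\to l$ of the first type and an arc $l\to i$ of the second
type. By~\eqref{eq:ll}, we get $R_l\ll R_i$, a contradiction.
\end{proof}

It remains to deal with the pairs without a common upper bound. For this, we need
to know which colors are used near a given branch. Let $v\ne x_0$, and let $K$ be
a branch of $v$. Choose lifts $\ell$ and $\ell'$ of $\ell_K$ and $\ell'_K$ with
$\ell=\ell'$ or $\ell\ll\ell'\ll\ell+\tau$. We consider two kinds of
\emph{pieces with base $v$}:
\begin{itemize}
\item the branch $K$, whose \emph{arc} runs from $\ell$ to $\ell'$;
\item if $v$ has other branches, their union, called the \emph{complement} of
$K$, whose \emph{arc} runs from $\ell'$ to $\ell+\tau$.
\end{itemize}
A complement consisting of one branch is regarded as a different piece from that
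branch. By Lemma~\ref{lem:sectors}, the arc of a piece can be traced on the ring
of any region in which its base is minimal.

If the arc of a piece $C$ runs from $z$ to $z'$, then the \emph{weight} and the
\emph{palette} of $C$ are
\[
w(C):=F(z')-F(z),\qquad J(C):=\{F(z),F(z)+1,\dots,F(z')+1\}\bmod k .
\]
The complement of $K$ has weight $k-w(K)$. Its arc contains the arcs of the other
branches, so their weights are not larger and their palettes are subsets of its
palette. A piece is \emph{light} if its weight is at most $k/2$. Since $k\ge5$, a
light piece has weight at most $k-3$, so its palette misses at least one color.

\begin{claim}\label{cl:palette}
Let $C$ be a piece with base $v$. The color of a colored pair $(a,b)$ belongs to
$J(C)$ in each of the following cases:
\begin{enumerate}
\item\label{pal:i} $b\in C$ and $a\le v$;
\item\label{pal:ii} $C$ is the complement of a branch $K$, $b=v$, and $a\in K$.
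\end{enumerate}
\end{claim}

\begin{proof}
Let $e=bu$ be the edge fixed for $(a,b)$. By~\ref{F1} and~\ref{F2}, it suffices to
find a walk between the ends of the arc of $C$ that passes through a lift of $e$.
In case~\ref{pal:ii}, we have $u\in K$, and Lemma~\ref{lem:sectors}\ref{sec:iii}
provides such a walk.

In case~\ref{pal:i}, we may assume that $C$ is a branch. Let $X:=D[b]\cup D(v)$.
We have $u\in C$ and $v\not\le b$, so $u,v\notin X$. Suppose that $u$ and $v$ lie
in different branches of some $v'\in X$. As $a\sim u$ and $a\sim v$, we get
$a\le v'$. Hence $v'\not\le b$, and so $v'<v$. But then $C\cup\{v\}$ is connected
and avoids $D[v']$, which is a contradiction. By
Corollary~\ref{cor:separation}\ref{sep:i}, one component $W$ of $G^+-X$ contains
both $u$ and $v$. Now $v$ is minimal in $W$, and $e$ is an edge of $\partial W$
with head in $C$. So $e$ lies on the arc of $C$.
\end{proof}

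\begin{claim}\label{cl:distinct}
Let $C$ and $C'$ be pieces of weight $k-3$ with bases $v$ and $v'$. Then
$J(C)\ne J(C')$ in each of the following cases:
\begin{enumerate}
\item\label{dis:i} $C$ and $C'$ are different branches of the same vertex;
\item\label{dis:ii} $C$ and $C'$ are disjoint complements, $v\notin C'$,
$v'\notin C$, $v\sim v'$, and $v,v'$ are incomparable.
\end{enumerate}
\end{claim}

\begin{proof}
We show that the two arcs lie on a common ring and share at most their end edges.
This is clear in case~\ref{dis:i}. In case~\ref{dis:ii}, both $v$ and $v'$ are
minimal in one component of $G^+-(D(v)\cup D(v'))$. On its ring, the inner edges
of the two arcs are the edges with heads in $C\cup\{v\}$ and in $C'\cup\{v'\}$,
respectively. The assumptions imply that every element of the first set is
incomparable with every element of the second. So inner edges of different arcs
are neither equal nor consecutive, as required.

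By~\ref{F1}, the values $f,f'$ of $F$ at the beginnings of suitable lifts of the
two arcs satisfy $f+k-3\le f'$ and $f'+k-3\le f+k$. Thus $0<f'-f<k$. The palettes
miss exactly the colors $f-1$ and $f'-1$, respectively, and these are different.
\end{proof}

\begin{claim}\label{cl:top}
Let $C$ be a light branch with base $v$, or let $C=V_0$ and $v=x_0$. There is
$t\in C$ with $t>v$ such that all branches of $t$ are light and, for every
$u\in C$ with $u<t$, the branch of $u$ containing $t$ has weight at least $k/2$.
\end{claim}

\begin{proof}
We maintain a region $W\subseteq C$ that contains an element above $v$, starting
with $W=C$. Let $u$ be a minimal element of $W$.

Suppose that $v<u$. If $u$ has a branch $K$ with $w(K)\ge k/2$, replace $W$ by
$W\cap K$. Otherwise, stop and let $t:=u$.

Suppose that $v\not<u$. Then $u$ and $v$ are incomparable. Take $x\in W$ with
$x>v$, let $K$ be the branch of $u$ containing $x$, and replace $W$ by $W\cap K$.
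Note that $v\in K$. We show that $w(K)\ge k/2$ in this case too. The vertices $u$
and $v$ are minimal in the component of $G^+-(D(u)\cup D(v))$ containing $x$. On
its ring, consider the segment from $\ell'_K$ to $\ell_K$. The segment contains the
edges entering $u$, and these lie on the arc of $C$. It contains no edge entering
$v$, because its inner edges have heads outside $K$ and its end edges have heads
above $u$. The arc of $C$ is flanked by edges entering $v$, so the segment lies
within the arc of $C$. Hence $k-w(K)\le w(C)\le k/2$.

The region shrinks at each step, so the procedure stops. A vertex other than $u$
that is discarded at some step lies in an upset avoiding the new region, so it is
not below $t$. Therefore every $u\in C$ with $u<t$ was chosen at some step, and
$t$ lies in the branch selected at that step.
\end{proof}

We now build a rooted tree. Its root is $V_0$, with base $x_0$, and its other
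nodes are light pieces. Each node $C$ with base $v$ receives a \emph{top}
$t\ge v$.
\begin{itemize}
\item If $C$ is the root or a branch, then $t$ is given by Claim~\ref{cl:top}. The
children of $C$ are the branches of $t$ and, for each $u\in C$ with $u<t$ that has
at least two branches, the complement of the branch of $u$ containing $t$.
\item If $C$ is a complement, then $t:=v$, and the children of $C$ are the
branches it consists of.
\end{itemize}
In both cases,
\[
D[v]\cup C\text{ is the disjoint union of }D[t]\text{ and the children of }C.
\]
This needs an argument only in the first case. Each component of $C-D[t]$ is a
component of $G^+-D[t]$, so it is a branch of a unique $u\le t$. Here $u\in C$,
since otherwise $u\le v$ and this branch would contain all of $C$. Conversely, a
branch of $u\in C\cap D[t]$ that misses $t$ avoids $D[t]$ and so lies in $C$.

The sets shrink at least at every second level, so the tree is finite. Note that
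a child that is a branch has base $t$, while a child that is a complement has its
base in $C\cap D(t)$.

For every node $C$ other than the root, fix a set $\Lambda(C)$ of \emph{late}
colors outside $J(C)$. We take two colors if $w(C)\le k-4$, and the only available
color if $w(C)=k-3$.

For each color $c$ and each node $C$ with base $v$ and top $t$, we define a linear
extension $L_c^C$ of $D[v]\cup C$, working from the leaves to the root. Start with
the restriction of $L_c$ to $D[t]$, and add the children as follows.
\begin{itemize}
\item Let $C'$ be a child with base $v'$ and $c\notin\Lambda(C')$. For each
$x\in C'$, find the last element of $D[v']$ that precedes $x$ in $L_c^{C'}$, and
put $x$ in the gap following that element. Within a gap, elements of one child
keep their order from $L_c^{C'}$. Different children are ordered as their bases
are in $L_c$, with ties broken arbitrarily.
\item Then append the children $C'$ with $c\in\Lambda(C')$ one after another, each
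ordered by $L_c^{C'}$. First come those with two late colors, grouped according to
the set $\Lambda(C')$. A group with late colors $c$ and $c'$ is listed in opposite
orders for $c$ and for $c'$. Then come those with one late color, in the order
opposite to that of their bases in $L_c$.
\end{itemize}
Each child $C'$ is an upset, and the vertices outside $C'$ that lie below an
element of $C'$ belong to $D[v']$. So $L_c^C$ is a linear extension. It has the
following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} It agrees with $L_c$ on $D[t]$ and with $L_c^{C'}$ on each child
$C'$.
\item\label{L2} If $c\notin\Lambda(C')$, then it agrees with $L_c^{C'}$ on
$D[v']\cup C'$, and all of $C'$ precedes every element of $D[t]$ that follows
$v'$.
\item\label{L3} If $c\in\Lambda(C')$, then all of $C'$ follows $D[t]$ and follows
every child for which $c$ is not late.
\end{enumerate}

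\begin{claim}\label{cl:early}
Let $C$ be a node with top $t$. Let $a\in P\cap D[t]$ and $b\in P\cap C$ with
$a\not\le b$. Then there is a colored pair $(a,b')$ with $b'\in C$ whose color $c$
is such that $b$ precedes $a$ in $L_c^C$.
\end{claim}

\begin{proof}
We use induction from the leaves. If $b\le t$, take $b':=b$ and apply~\ref{L1}.
Otherwise $b$ lies in a child $C'$ with base $v'$.

If $a\le v'$, then induction gives a colored pair $(a,b')$ with $b'\in C'$. Its
color is not late for $C'$ by Claim~\ref{cl:palette}\ref{pal:i}, and~\ref{L2}
applies.

If $a\not\le v'$, then $v'<t$. So $v'\in C$, and $C'$ is the complement of the
branch of $v'$ containing $t$. This branch also contains $a$. Take $b':=v'$. The
color $c$ of $(a,v')$ is not late for $C'$ by
Claim~\ref{cl:palette}\ref{pal:ii}. Since $a$ follows $v'$ in $L_c$,
property~\ref{L2} finishes the proof.
\end{proof}

\begin{claim}\label{cl:all}
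Let $C$ be a node, and let $a,b\in P\cap C$ with $a\not\le b$. Then $b$ precedes
$a$ in $L_c^C$ for some color $c$.
\end{claim}

\begin{proof}
We use induction from the leaves. Let $t$ be the top of $C$. If $a\le t$, apply
Claim~\ref{cl:early}. So let $a$ lie in a child $C_2$. If $b\le t$,
use~\ref{L3}. If $b\in C_2$, use induction and~\ref{L1}. We may thus assume that
$b$ lies in another child $C_1$. Let $v_1$ and $v_2$ be the bases of $C_1$ and
$C_2$.

If some color is late for $C_2$ but not for $C_1$, then we are done by~\ref{L3}.
So assume $\Lambda(C_2)\subseteq\Lambda(C_1)$. If $|\Lambda(C_1)|=2$, then the
rule for appending children puts $C_1$ before $C_2$ in some color of
$\Lambda(C_2)$. Otherwise, both children have weight $k-3$ and the same palette.
By Claim~\ref{cl:distinct}, their bases are distinct and comparable. If
$v_2<v_1$, then $C_1$ is appended before $C_2$ in their common late color. We are
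left with the case $v_1<v_2$. Here $C_1$ is the complement of the branch $K$ of
$v_1$ containing $t$, and $C_2\subseteq K$.

We look for a color $c\notin\Lambda(C_1)$ such that $v_1$ precedes $a$ in
$L_c^{C_2}$. Starting at $C_2$, descend to the child containing $a$ as long as
there is one and its base is at least $v_1$. Let $C^*$ be the node where we stop,
and let $t^*\ge v_1$ be its top. By~\ref{L2} and~\ref{L3}, it suffices to have
$v_1$ before $a$ in $L_c^{C^*}$.

If $a\le t^*$, then $(a,v_1)$ is a colored pair. Its color lies in $J(C_1)$ by
Claim~\ref{cl:palette}\ref{pal:ii}, so it is suitable. Otherwise, $a$ lies in a
child $C'$ of $C^*$ whose base $v'$ satisfies $v_1\not\le v'$. Then $v'<t^*$, so
$C'$ is a complement and $v'\in C^*\subseteq C_2$. In particular, $v_1$ and $v'$
are incomparable, and $v_1\sim v'$. Either $C'$ has two late colors, or
Claim~\ref{cl:distinct}\ref{dis:ii} applies to $C_1$ and $C'$. In both cases there
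is $c\in\Lambda(C')-\Lambda(C_1)$, and it is suitable by~\ref{L3}.

The color $c$ is late for neither $C_1$ nor $C_2$. In $L_c^C$, the element $b$ is
put in the gap following $v_1$ or in an earlier gap. The element $a$ is put in the
gap following $v_1$ or in a later gap. If they share a gap, then $b$ comes first,
because $v_1<v_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:all} applied to the root, the restrictions to $P$ of the $k$
linear extensions $L_c^{V_0}$ form a realizer. So
$\dim(P)\le\max\{\se(P),3\}+2$, and $\se(P)=\wheel(P)$ by
Theorem~\ref{thm:wheel}.
\end{proof}

\section{The proof of Theorem~\ref{thm:wheel}}\label{sec:wheel}

Let $a_i,b_i$, for $i\in\ZZ_n$, form a standard example in $P$, where $n\ge3$.
Choose it so that the downset generated by the $b_i$ is as small as possible.
Then lower each $a_i$, if necessary, so that all elements strictly below $a_i$ are
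below $b_i$. The cover graph of a downset is a subgraph of $G$. So we may replace
$P$ by this downset and assume that the $b_i$ are the maximal elements of $P$. No
element of $P$ is above all the $a_i$, and by minimality,
\begin{equation}\label{eq:min}
\text{if $v\in P$ and $a_i\le v$ for all $i\ne j$, then $v=b_j$.}
\end{equation}
Construct $G^+$ as in Section~\ref{sec:background}.

\begin{claim}\label{cl:face}
The elements $b_1,\dots,b_n$ lie on a common face of $G$.
\end{claim}

\begin{proof}
Let $K$ be the component of $G^+-D[b_1]$ containing $a_1$. It contains $b_j$ for
all $j\ne1$. By Corollary~\ref{cor:separation}\ref{sep:ii}, it is a branch of some
element of $P$, and by Observation~\ref{obs:upper}, this element is above all
$a_i$ with $i\ne1$. So $K$ is a branch of $b_1$ by~\eqref{eq:min}. Hence $K$
contains a vertex $t>b_1$, which is one of the new vertices. It suffices to show
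that $b_j<t$ for all $j$.

Suppose that a component $K'$ of $G^+-D[t]$ contains some $b_j$. It is a branch of
some $v\in P$. Let $I:=\{j:b_j\in K'\}$, and note that $1\notin I$. Whenever $a_i$
is below some $b_j$ with $j\in I$ and below some $b_j$ with $j\notin I$, we have
$a_i\le v$. If $2\le|I|\le n-2$, then $v$ is above all the $a_i$, which is false.
If $I=\{j\}$, then $v=b_j\in K'$ by~\eqref{eq:min}, which is false. If $|I|=n-1$,
then $v=b_1$ by~\eqref{eq:min}. Then $K'=K$ contains $t$, which is false as well.
\end{proof}

Renumber the standard example so that $b_1,\dots,b_n$ appear in this cyclic order
around that face. By planarity, if $\{p,q\}$ and $\{i,j\}$ alternate in $\ZZ_n$,
then every connected subgraph of $G$ containing $b_p,b_q$ meets every connected
subgraph containing $b_i,b_j$.

For $z\in P$, let $S(z):=\{j:z\le b_j\}$. The upset of $z$ is connected, and so is
its complement, which is a downset. Hence $S(z)$ is a cyclic interval, possibly
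all of $\ZZ_n$. For $p,q\in\ZZ_n$, fix directed paths in $G$
\[
U_p\text{ from }a_{p-1}\text{ to }b_p,\qquad V_q\text{ from }a_{q+1}\text{ to }b_q .
\]
For $z\in U_p$, the interval $S(z)$ contains $p$ but not $p-1$, so it begins at
$p$. For $z\in V_q$, it ends at $q$. In particular, the paths $U_p$ are pairwise
disjoint, and so are the paths $V_q$.

\begin{claim}\label{cl:cross}
If $p\ne q+1$, then $U_p$ meets $V_q$.
\end{claim}

\begin{proof}
If $p=q$ or $p=q+2$, the paths share an end. Otherwise $\{q,q+2\}$ and $\{q+1,p\}$
alternate. Let $T$ be a directed path from $a_{p-1}$ to $b_{q+1}$. The connected
subgraphs $V_q\cup U_{q+2}$ and $T\cup U_p$ must meet. All elements of the first
are at least $a_{q+1}$, so it avoids $T$. Also, $U_p$ avoids $U_{q+2}$. Hence
$U_p$ meets $V_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
For $p\ne q+1$, choose $r_{p,q}\in U_p\cap V_q$. Then
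$S(r_{p,q})=\langle p,q\rangle$. So $r_{p,q}\le r_{p',q'}$ implies
$\langle p',q'\rangle\subseteq\langle p,q\rangle$. Conversely, assume this
inclusion. Then
$\langle p',q'\rangle\subseteq\langle p,q'\rangle\subseteq\langle p,q\rangle$.
Since $U_p$ and $V_{q'}$ are chains, we obtain $r_{p,q}\le r_{p,q'}\le r_{p',q'}$.
Therefore the elements $r_{p,q}$ and $x_0$ form a copy of $H_n$.

We turn to treewidth. The set $O:=\{z:S(z)=\ZZ_n\}$ is a downset, so it is
connected. It avoids all the paths $U_p$ and $V_q$, and it contains a neighbor of
each $a_i$. Let $Z$ be a set of at most $n-2$ vertices. We claim that the paths
$U_p$ and $V_q$ that avoid $Z$ all lie in one component $G_Z$ of $G-Z$. If $Z$
avoids $O$, they are connected through $O$. Otherwise, at least three paths of
each family avoid $Z$, and Claim~\ref{cl:cross} connects them.

Suppose that $G$ has a tree-decomposition with bags of size at most $n-1$. We may
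assume that no bag contains an adjacent one, so adjacent bags intersect in a set
$Z$ of size at most $n-2$. Direct each edge of the tree toward the side containing
the corresponding $G_Z$, and take a node with no outgoing edge. Its bag misses
some path $U_p$. This path lies beyond one of the edges at that node, so that edge
is directed away from the node. This contradiction shows that $\tw(G)\ge n-1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:sharp}}\label{sec:lower}

Fix $s\ge3$. We construct a family of rectangles that winds three times around a
cylinder and attains the bound of Claim~\ref{cl:uncross}. Then we turn it into a
poset. In this section, $\tau:=(s,s)$, and \emph{translates} are translates by
multiples of $\tau$. A rectangle $R=[x^-,x^+]\times[y^-,y^+]$ has corners in
$(\frac13\ZZ)^2$ and may be a segment or a point.

For $n\in\ZZ$, define the points
\[
A_n:=(n-1,n+1),\qquad M_n:=(n,n),\qquad B_n:=(n+1,n-1),
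\]
with the following exceptions, which are repeated with period $s$:
\[
A_0:=(-1,\tfrac13),\quad A_1:=(\tfrac23,2),\quad
B_1:=(\tfrac43,0),\quad B_2:=(3,\tfrac53).
\]
Define also four segments:
\[
N:=\{\tfrac13\}\times[\tfrac13,1],\quad E:=[0,\tfrac23]\times\{\tfrac23\},\quad
N':=\{\tfrac53\}\times[1,\tfrac53],\quad E':=[\tfrac43,2]\times\{\tfrac43\}.
\]
Let $\calR$ consist of all these points and segments and their translates. It has
$3s+4$ orbits under translation. It is invariant under the \emph{reflection}
$z\mapsto(2,2)-z$, which exchanges $A_n$ with $B_{2-n}$, $M_n$ with $M_{2-n}$, $N$
with $N'$, and $E$ with $E'$.

Two rectangles $R,R'$ \emph{conflict} if $R\ll R'+n\tau\ll R+\tau$ for some
integer $n$.

\begin{claim}\label{cl:three}
Among any four rectangles from different orbits of $\calR$, some two conflict.
\end{claim}

\begin{proof}
Points $A_n$ from different orbits conflict, and the same holds for the points
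$B_n$. Call the other rectangles \emph{central}. Their orbits have representatives
in $[0,s-1]^2$. Comparing coordinates, we see that two of these fail to conflict
only if they are $N$ and $N'$ or are consecutive in the list
\[
M_0,\ E,\ N,\ M_1,\ N',\ E',\ M_2 .
\]
The segment $N$ conflicts with $A_1,\dots,A_{s-1}$, and $E$ conflicts with
$A_2,\dots,A_s$. Moreover, $M_1$ conflicts with $A_0$, and $M_0$ conflicts with
$A_1$. So a conflict-free set containing one of the first three consecutive pairs
of the list contains no $A_n$. By reflection, one containing one of the last three
pairs contains no $B_n$. One containing $N$ and $N'$ contains no $B_n$ either,
because $N'$ leaves only the orbit of $B_2$, which conflicts with $N$. Finally, the
only conflict-free set of three or more central rectangles is $\{N,M_1,N'\}$, and
it excludes all $A_n$ and all $B_n$.
\end{proof}

Order the plane by $z\preceq w$ if $w^1\le z^1$ and $z^2\le w^2$. This is a
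lattice, and the words \emph{above}, \emph{below}, \emph{join}, and \emph{meet}
refer to it. For a rectangle $R$, let
\[
\alpha(R):=(x^--\tfrac16,\ y^++\tfrac16-s),\qquad
\beta(R):=(x^++\tfrac16,\ y^--\tfrac16).
\]
For rectangles $R_1$ and $R_2$, we have
\[
\alpha(R_1)+n\tau\preceq\beta(R_2)\iff
x_2^+<x_1^-+ns\ \text{ and }\ y_1^++(n-1)s<y_2^- .
\]
So no translate of $\alpha(R)$ is below $\beta(R)$. Furthermore,
\begin{equation}\label{eq:conflict}
\parbox{0.82\textwidth}{$R_1$ and $R_2$ conflict if and only if a translate of
$\alpha(R_1)$ is below $\beta(R_2)$ and a translate of $\alpha(R_2)$ is below
$\beta(R_1)$.}
\end{equation}
Indeed, $R_1\ll R_2\ll R_1+\tau$ is equivalent to
$\alpha(R_1)+\tau\preceq\beta(R_2)$ and $\alpha(R_2)\preceq\beta(R_1)$.
Conversely, if $\alpha(R_1)+\tau\preceq\beta(R_2)$ and
$\alpha(R_2)+n\tau\preceq\beta(R_1)$, then the first coordinates force $n\ge0$ and
the second force $n\le0$.

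Let $\calA:=\{\alpha(R):R\in\calR\}$ and $\calB:=\{\beta(R):R\in\calR\}$. Consider
a point $z$ that is above some point of $\calA$ and below some point of $\calB$.
Every point of $\calA\cup\calB$ qualifies, since each rectangle of $\calR$
conflicts with another one. Let $z^*$ be the meet of the finitely many points of
$\calB$ above $z$. Let $\overline z$ be the join of the finitely many points of
$\calA$ below $z^*$. The map $z\mapsto\overline z$ is monotone, and
$z\preceq\overline z$ whenever $z$ is a join of points of $\calA$. As
$\overline z\preceq z^*$, the map is idempotent. Let $Q$ be its image. For
$z,w\in Q$, $\alpha\in\calA$, and $\beta\in\calB$, the definitions give
\begin{equation}\label{eq:closure}
z\preceq w\iff z\preceq w^*,\qquad
\overline\alpha\preceq\overline\beta\iff\alpha\preceq\beta .
\end{equation}
The set $Q$ is invariant under translation and has finitely many orbits. Let $P$
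be the set of these orbits, together with a new least element. One orbit is below
another if this holds for some of their representatives. This is a partial order,
because $z^2-z^1$ is constant on orbits and strictly increasing along $\preceq$.

\begin{claim}\label{cl:planar}
The poset $P$ is cover-planar.
\end{claim}

\begin{proof}
We adapt the usual drawing of a two-dimensional lattice~\cite{BFR72}. Draw each
cover relation of $Q$ as a straight segment. No element of $Q$ lies inside such a
segment. Suppose that the segments of two covers $u\preceq w$ and $u'\preceq w'$
have a common inner point. Then $u,u'\preceq w,w'$. The element
$\overline{u\vee u'}$ of $Q$ is above $u,u'$ and below $w,w'$, so it is an end of
both segments. The segments then overlap, and hence they coincide.

From each minimal element of $Q$, draw a ray in the direction $(1,-1)$. By
minimality, these rays meet nothing else. The drawing is invariant under
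translation, so it descends to the cylinder $\RR^2/\ZZ\tau$. Closing the lower end
of the cylinder with the least element, we obtain a plane graph that contains the
cover graph of $P$.
\end{proof}

\begin{claim}\label{cl:se}
We have $\se(P)\le s$.
\end{claim}

\begin{proof}
Suppose that $P$ contains a standard example of order $m>s$. Let $(a,b)$ be one of
its $m$ incomparable pairs $(a_i,b_i)$. Choose representatives $z,w\in Q$ of $a,b$
with $z^1<(w^*)^1\le z^1+s$. By~\eqref{eq:closure}, we have
$z+\tau\not\preceq w^*$, so $(w^*)^2<z^2+s$. Thus there is a rectangle $R$ with
$\alpha(R)=z$ and $\beta(R)=w^*$. Since $z$ is a join of points of $\calA$ and
$w^*$ is a meet of points of $\calB$, the rectangle $R$ is \emph{admissible},
meaning that $\calR$ contains
\begin{itemize}
\item a rectangle with left side $x^-$ and top at most $y^+$;
\item a rectangle with top $y^+$ and left side at least $x^-$;
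\item a rectangle with right side $x^+$ and bottom at least $y^-$;
\item a rectangle with bottom $y^-$ and right side at most $x^+$.
\end{itemize}
The reflection preserves admissibility. By~\eqref{eq:conflict}
and~\eqref{eq:closure}, the $m$ rectangles conflict pairwise. So their translates
form a sequence with $R_n\ll R_{n+1}$ and $R_{n+m}=R_n+\tau$ for all $n\in\ZZ$.

The non-integer coordinates of an admissible rectangle are congruent to $\frac13$,
$\frac23$, $\frac43$, or $\frac53$ modulo $s$. Inspecting $\calR$, we get the
following implications for admissible rectangles:
\begin{align*}
x^-=\tfrac13&\Rightarrow y^+\ge1, &
x^-=\tfrac23&\Rightarrow y^+\ge2, \\
y^+=\tfrac13&\Rightarrow x^-\le-1, &
y^+=\tfrac23&\Rightarrow x^-\le0, \\
x^+=0&\Rightarrow y^-\le0, &
y^-=\tfrac13&\Rightarrow x^+\ge-1, \\
x^+=\tfrac13&\Rightarrow y^-\le\tfrac13, &
y^-=\tfrac23&\Rightarrow x^+\ge\tfrac23, \\
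x^+=\tfrac23&\Rightarrow y^-\le2, &
y^-\in\{1,\tfrac43,\tfrac53\}&\Rightarrow x^+\ge1 .
\end{align*}
It follows that an admissible rectangle with $[x^-,x^+]\subseteq(0,1)$ contains a
member of $\mathcal X$, and one with $[y^-,y^+]\subseteq(0,1)$ contains a member
of $\mathcal Y$, where
\[
\mathcal X:=\bigl\{N,\ [\tfrac13,\tfrac23]\times[\tfrac23,1],\ A_1\bigr\},\qquad
\mathcal Y:=\bigl\{E,\ [0,\tfrac13]\times[\tfrac13,\tfrac23],\ A_0\bigr\}.
\]
These six rectangles are admissible. Let $\mathcal X'$ and $\mathcal Y'$ be the
reflected families. After shrinking, we may assume that every $R_n$ whose
$x$-range contains no integer is a translate of a member of
$\mathcal X\cup\mathcal X'$. Likewise, every $R_n$ whose $y$-range contains no
integer is a translate of a member of $\mathcal Y\cup\mathcal Y'$.

We assign integers $u_n,v_n$ to $R_n$, consistently with translation. Let $u_n$ be
an integer in the $x$-range of $R_n$ if there is one. Let $u_n:=0$ if
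$R_n\in\mathcal X$, and $u_n:=2$ if $R_n\in\mathcal X'$. Let $v_n$ be an integer
in the $y$-range of $R_n$ if there is one, and let $v_n:=1$ if
$R_n\in\mathcal Y\cup\mathcal Y'$. Both sequences are nondecreasing and gain $s$
in $m$ steps. Since $m>s$, each of them has a \emph{tie}, that is, two equal
consecutive terms. Up to translation, every tie is of one of the following types:
\[
\begin{array}{lll}
& \text{first type} & \text{second type}\\
u_n=u_{n+1}: & R_{n+1}\in\mathcal X & R_n\in\mathcal X'\\
v_n=v_{n+1}: & R_n\in\mathcal Y & R_{n+1}\in\mathcal Y'
\end{array}
\]
The reflection exchanges the two types.

We show that $u$ and $v$ cannot both have a tie of the first type. Suppose that
$u_i=u_{i+1}=0$ with $R_{i+1}\in\mathcal X$, and that $v_n=v_{n+1}=1$ with
$R_n\in\mathcal Y$. Then $x_n^-\le0<x_{i+1}^-$, so $n\le i$. We have
$\frac23\le y_{n+1}^-<2$, and so $x_{n+1}^+\ge\frac23>x_i^+$. Hence $i=n$. Now
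$u_n=0$ excludes $R_n=A_0$, and then $R_n\ll R_{n+1}$ forces $R_{n+1}=A_1$. This
contradicts $v_{n+1}=1$. By reflection, $u$ and $v$ cannot both have a tie of the
second type.

Reflecting if necessary, we may therefore assume that all ties of $u$ are of the
first type and all ties of $v$ are of the second type. At a tie of $u$, the
rectangle $R_{n+1}$ is a translate of a member of $\mathcal X$. So
$v_{n+1}>u_{n+1}$, and $v$ has no tie at this step. At a tie of $v$, the rectangle
$R_{n+1}$ is a translate of a member of $\mathcal Y'$. So $u_{n+1}>v_{n+1}$, and
$u$ has no tie at this step. In all cases, the integer $\max\{u_n,v_n\}$ strictly
increases with $n$. But it gains only $s$ in $m>s$ steps, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $R\in\calR$, let $a_R$ and $b_R$ be the orbits of $\overline{\alpha(R)}$ and
$\overline{\beta(R)}$. Then $a_R\not\le b_R$, so every realizer of $P$ has a linear
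extension in which $b_R$ precedes $a_R$. If $R$ and $R'$ conflict, then
$a_R\le b_{R'}$ and $a_{R'}\le b_R$, so no linear extension does this for both. By
Claim~\ref{cl:three}, each linear extension serves at most three of the $3s+4$
orbits. Hence $\dim(P)\ge s+2$.

The points $M_1,\dots,M_s$ conflict pairwise, so $P$ contains $S_s$. By
Claims~\ref{cl:planar} and~\ref{cl:se} and Theorem~\ref{thm:wheel}, we have
$\wheel(P)=s$. By Theorem~\ref{thm:main}, we have $\dim(P)=s+2$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:sharp} settle the relation between dimension
and wheel number for all posets in our class that contain a wheel. Two small cases
are not covered. If $\se(P)=2$, we obtain $\dim(P)\le5$. If $\se(P)=1$, the bound
$\dim(P)\le4$ of~\cite{BMT} remains the best. Our argument needs five colors to
guarantee that every light piece has a late color.

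\begin{problem}
Let $P$ be a cover-planar poset with a unique minimal element and $\se(P)\le2$. Is
it true that $\dim(P)\le\se(P)+2$?
\end{problem}

Corollary~\ref{cor:tw} has the right coefficient of treewidth when $m=1$. Hodor
and Trotter~\cite{HT} conjectured that in general, the product of the number of
minimal elements and the treewidth is the correct order of magnitude. Our results
do not decide this.

\begin{problem}
Are there cover-planar posets with $m$ minimal elements, cover graphs of treewidth
$t$, and dimension $\Omega(mt)$, as both $m$ and $t$ grow?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BFR72}
K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts.
Partial orders of dimension 2.
\emph{Networks}, 2:11--28, 1972.

\bibitem{BT07}
S.~Bessy and S.~Thomass\'e.
Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture.
\emph{Combinatorica}, 27:659--667, 2007.

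\bibitem{PD1}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter.
Planarity and dimension~I.
arXiv:2510.18603, 2025.

\bibitem{PD2}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter.
Planarity and dimension~II.
arXiv:2607.09294, 2026.

\bibitem{BMT}
H.~S. Blake, P.~Micek, and W.~T. Trotter.
Boolean dimension and dim-boundedness: Planar cover graph with a zero.
arXiv:2206.06942, 2022.

\bibitem{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{Amer. J. Math.}, 63:600--610, 1941.

\bibitem{FMW97}
S.~Felsner, R.~M\"uller, and L.~Wernisch.
Trapezoid graphs and generalizations, geometry and algorithms.
\emph{Discrete Appl. Math.}, 74:13--32, 1997.

\bibitem{HT}
J.~Hodor and W.~T. Trotter.
Forcing the wheel.
arXiv:2304.08112, 2023.

\bibitem{Kel81}
D.~Kelly.
On the dimension of partially ordered sets.
\emph{Discrete Math.}, 35:135--156, 1981.

\bibitem{Min62}
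G.~J. Minty.
A theorem on $n$-coloring the points of a linear graph.
\emph{Amer. Math. Monthly}, 69:623--624, 1962.

\bibitem{Seb07}
A.~Seb\H{o}.
Minmax relations for cyclically ordered digraphs.
\emph{J. Combin. Theory Ser.~B}, 97:518--552, 2007.

\bibitem{Tro78}
W.~T. Trotter.
Order preserving embeddings of aographs.
In \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642,
pages 572--579. Springer, 1978.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore.
The dimension of planar posets.
\emph{J. Combin. Theory Ser.~B}, 22:54--67, 1977.

\bibitem{TW16}
W.~T. Trotter and R.~Wang.
Planar posets, dimension, breadth and the number of minimal elements.
\emph{Order}, 33:333--346, 2016.

\end{thebibliography}
\end{document}
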